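\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\title{Free lines and Fano schemes of hypersurfaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the scheme of lines on an arbitrary smooth hypersurface of degree $d\geq 3$ in $\PP^n$ in characteristic $p$. We prove that it is normal, irreducible and of the expected dimension, with free general member, whenever $\frac1p+\frac1{n-1}\leq\frac1d$. It has the expected dimension whenever $p\geq d$ and $p(n+1-d)\geq nd-n-d$. For $n\geq 2d-1$ we also determine the degrees in which every smooth hypersurface contains a free line: they are those with a single nonzero digit in base $p$.
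\end{abstract}

\maketitle

\section{Introduction}

A line $l$ on a smooth hypersurface $X\subset\PP^n$ of degree $d$ is \emph{free} if $N_{l/X}$ is globally generated. At such a line the Fano scheme $F_1(X)$ is smooth of the \emph{expected dimension} $2n-d-3$. In positive characteristic free lines need not exist, and finding one has a strong consequence: a smooth Fano hypersurface of dimension at least $3$ with a free rational curve is separably rationally connected \cite{Tian}. Debarre and de Jong conjectured a positive answer to the following question (see \cite{Debarre}).

\begin{question}\label{ques:DdJ}
Suppose that $d\leq n$ and that the characteristic is zero or at least $d$. Does $F_1(X)$ have the expected dimension for every smooth $X$?
\end{question}

In characteristic zero, Beheshti and Riedl \cite{BR} proved this for $n\geq 2d-4$, and Yu \cite{Yu} recently proved it in general. Yu also shows that free lines are dense in $F_1(X)$ for $n\geq d+1$, and that $F_1(X)$ is normal and irreducible for $n\geq d+2$. That proof applies generic smoothness to the evaluation map of a family of lines, which is not possible in characteristic $p$. There, Starr, Tian and Zong \cite{STZ} produce a free line when $p>d$ and $n\geq d+1$. For $p\geq d$, Beheshti, Mukhopadhyay and Riedl \cite[Theorem 1.2]{BMR} obtain a free line when $n\geq 2d-1$, and show that $F_1(X)$ is irreducible of the expected dimension when $n\geq 2d+1$.

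Our first theorem lowers the bound on $n$ from about $2d$ to about $d+d^2/(p-d)$. Throughout, the ground field $K$ is algebraically closed of characteristic $p>0$, we assume $n,d\geq 3$, and we set
\[
\kappa=\left\lceil\frac{nd-n-d}{p}\right\rceil .
\]

\begin{theorem}\label{thm:main}
Let $X\subset\PP^n$ be a smooth hypersurface of degree $d\leq p$.
\begin{enumerate}
\item If $n\geq d+\kappa-1$, then $F_1(X)$ is a local complete intersection of pure dimension $2n-d-3$.
\item If $n\geq d+\kappa$, then in addition $F_1(X)$ is reduced, and the general line in each component is free.
\item If $n\geq d+\kappa+1$, then in addition $F_1(X)$ is normal and irreducible.
\end{enumerate}
In particular, all three conclusions hold if $\frac1p+\frac1{n-1}\leq\frac1d$.
\end{theorem}

Thus for every $\epsilon>0$ the conclusions hold for $n\geq(1+\epsilon)d+1$ under a \emph{linear} condition on the characteristic, namely $p\geq(1+\epsilon^{-1})d$. When $\kappa=1$ the three ranges are those of \cite{Yu}, and part (1) answers Question \ref{ques:DdJ} for all $n\geq d$ once $p\geq d(d-2)$. We do not settle the question completely. The cases not covered by this paper are
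\begin{equation}\label{eq:open}
d\leq n\leq 2d-4,\qquad d\leq p<\frac{nd-n-d}{n+1-d}.
\end{equation}

Our second theorem replaces the hypothesis $p\geq d$ of \cite{BMR} by the weakest possible condition on $p$ and $d$. Note that every $d\leq p$ falls under its first case.

\begin{theorem}\label{thm:digits}
\begin{enumerate}
\item Suppose $d=mp^\nu$ with $1\leq m<p$ and $\nu\geq0$, and let $X\subset\PP^n$ be a smooth hypersurface of degree $d$. If $n\geq 2d-3$, then conclusion \textup{(1)} of Theorem \ref{thm:main} holds. If $n\geq 2d-1$, then all three conclusions hold, and $X$ is separably rationally connected.
\item If $d$ is not of this form, then for every $n$ there is a smooth hypersurface of degree $d$ in $\PP^n$ with no free line.
\end{enumerate}
\end{theorem}

In the other degrees some hypothesis on $X=V(f)$ is therefore needed. For $y\in\PP^n$ let $\partial_yf=\sum y_i\,\partial f/\partial x_i$, and let $\sigma(y)$ be the dimension of the locus in $\PP^n$ where $\partial_yf$ and its gradient vanish.

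\begin{theorem}\label{thm:polar}
Suppose $d=mp^\nu+1$ with $1\leq m<p$ and $\nu\geq1$, and let $X\subset\PP^n$ be a smooth hypersurface of degree $d$ with $n\geq 2d-1$.
\begin{enumerate}
\item If $\sigma(y)\leq n-2d+1$ for some $y\in X$, then $X$ contains a free line.
\item If $\sigma(y)\leq n-2d$ for every $y\in X$, then all three conclusions of Theorem \ref{thm:main} hold.
\end{enumerate}
\end{theorem}

For $d=p+1$ this is a variant of case (2) of \cite[Theorem 1.2]{BMR}. There, irreducibility and the expected dimension are asserted under a hypothesis on a single derivative. Example \ref{ex:one} shows that this hypothesis is not sufficient when $p\geq5$.

The main step toward Theorem \ref{thm:main} is a characteristic $p$ version of Yu's inequality \cite[Theorem 1.4]{Yu}, proved by a different method. If a morphism $U\to X$ has generic rank $r$, then every $r$-form on $X$ becomes closed on $U$, whether or not the morphism is separable onto its image. Applying the Cartier operator on $U$ divides the twist of such a form by $p$. We use the Deligne--Illusie theorem to find a form of small twist whose image is nonzero, and this bounds the dimension of a family of lines.

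\textbf{Structure of paper:} Section \ref{sec:lines} contains the proofs of Theorems \ref{thm:digits} and \ref{thm:polar}. Section \ref{sec:forms} constructs the differential forms. Section \ref{sec:index} applies them to lines and proves Theorem \ref{thm:main}.

\section{Lines on hypersurfaces}\label{sec:lines}

In this section $p$ and $d$ are unrelated. We bound the space of non-free lines by degenerating a linear relation among the partial derivatives. This adapts the tangency argument of \cite[Section 2]{BR} and \cite[Section 2]{BMR}, with Borel's fixed point theorem identifying the possible limits.

\subsection{Background}
The scheme $F_1(X)$ is cut out in the Grassmannian by a section of a bundle of rank $d+1$. Hence its components have dimension at least $2n-d-3$, and it is smooth of this dimension wherever $H^1(N_{l/X})=0$. It is nonempty if $2n-d-3\geq0$ and, as $d\geq3$, connected if $2n-d-3\geq1$ \cite[V.4.3]{Kollar}.

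Let $Z_a\subset F_1(X)$ be the closed set of lines with $h^1(N_{l/X}(-1))\geq a$. Then $Z_1$ is the set of non-free lines. A line with $H^1(N_{l/X})\neq0$ has a normal summand of degree at most $-2$, so it lies in $Z_2$.

\begin{lemma}\label{lem:criteria}
Assume $n\geq d$.
\begin{enumerate}
\item If $\dim Z_2\leq 2n-d-3$, then conclusion \textup{(1)} of Theorem \ref{thm:main} holds.
\item If $\dim Z_1\leq 2n-d-4$, then conclusions \textup{(1)} and \textup{(2)} hold.
\item If moreover $\dim Z_2\leq 2n-d-5$ and $n>d$, then all three conclusions hold.
\end{enumerate}
\end{lemma}

\begin{proof}
A component of larger than expected dimension lies in $Z_2$, which gives (1). In particular $F_1(X)$ is Cohen--Macaulay in each case. In (2), no component lies in $Z_1$, so $F_1(X)$ is generically smooth and hence reduced. In (3), it is smooth in codimension one and hence normal. Being connected, it is irreducible.
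\end{proof}

Write $X=V(f)$ and $V=K^{n+1}$, and let $B_m$ be the space of binary forms of degree $m$ in $s,t$. Define
\[
\widehat F=\{(x,y)\in V\times V: f(sx+ty)=0\text{ in }B_d\},\qquad
\nabla f(sx+ty)=\sum_{j=0}^{d-1}g_j(x,y)\,s^{d-1-j}t^j .
\]
The vector $g_j$ is homogeneous of degree $d-1-j$ in $x$. Let $W(x,y)\subset B_{d-1}$ be the span of the entries of $\nabla f(sx+ty)$. If $x,y$ span a line $l\subset X$, the sequence
\[
0\to N_{l/X}(-1)\to\cO_l^{\,n-1}\to\cO_l(d-1)\to0
\]
gives
\begin{equation}\label{eq:H1}
H^1(N_{l/X}(-1))\cong B_{d-1}/W(x,y).
\end{equation}
Let $\mu_j\in B_{d-1}^*$ be the functional that extracts the coefficient of $s^{d-1-j}t^j$. Then $\sum c_j\mu_j$ annihilates $W(x,y)$ exactly when $\sum c_jg_j(x,y)=0$.

\subsection{Results}
Let $R(d)$ be the set of remainders of $d$ modulo those powers $q$ of $p$ with $1\leq q\leq d$. Let $P\cong\PP^{d-1}$ be the space of nonzero functionals on $B_{d-1}$ up to scale.

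\begin{lemma}\label{lem:borel}
Every nonempty closed $\GL_2$-stable subset of $P$ contains $[\mu_j]$ for some $j\in R(d)$.
\end{lemma}

\begin{proof}
By Borel's theorem, the subset contains a point fixed by the diagonal torus and by the substitutions $s\mapsto s+\alpha t$. The $\mu_j$ have distinct torus weights, so this point is some $[\mu_j]$. For $1\leq i\leq j$, apply the substitution to $s^{d-1-j+i}t^{j-i}$ and then apply $\mu_j$. Invariance gives
\[
\binom{d-1-j+i}{i}\equiv0\pmod p\qquad(1\leq i\leq j).
\]
This binomial coefficient is the coefficient of $z^i$ in $(1-z)^{-(d-j)}$. Let $q$ be the largest power of $p$ dividing $d-j$. Modulo $p$ the series equals $(1-z^q)^{-(d-j)/q}$, in which $z^q$ has nonzero coefficient. Hence $j<q\leq d$, and $j$ is the remainder of $d$ modulo $q$.
\end{proof}

Put $\Sigma_j=\widehat F\cap\{g_j=0\}$. Since $X$ is smooth and $g_0=\nabla f(x)$, we have $\Sigma_0=\{(0,y):f(y)=0\}$, which has dimension $n$. Set
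\[
\delta=\max_{j\in R(d)}\dim\Sigma_j-n\geq0 .
\]

\begin{theorem}\label{thm:soft}
For every $a\geq1$ we have $\dim Z_a\leq n+d+\delta-a-4$.
\end{theorem}

\begin{proof}
Consider the closed $\GL_2$-stable set
\[
I=\{(x,y,[\mu])\in\widehat F\times P:\mu(W(x,y))=0\}.
\]
Its fibers over $P$ are cones in $V\times V$. After projectivizing them, we see that their dimension is upper semicontinuous on $P$. By Lemma \ref{lem:borel}, the maximum is attained at some $[\mu_j]$ with $j\in R(d)$, where the fiber is $\Sigma_j$. Hence $\dim I\leq(n+\delta)+(d-1)$.

Each line in $Z_a$ has a $4$-dimensional family of bases $(x,y)$. By \eqref{eq:H1}, the fiber of $I$ over each such basis has dimension at least $a-1$. Thus $\dim Z_a+4+(a-1)\leq n+\delta+d-1$.
\end{proof}

Combining this with Lemma \ref{lem:criteria} gives the following.

\begin{corollary}\label{cor:soft}
Conclusion \textup{(1)} of Theorem \ref{thm:main} holds if $n\geq 2d-3+\delta$. All three conclusions hold if $n\geq 2d-1+\delta$.
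\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:digits}]
If $d=mp^\nu$ with $m<p$, then $R(d)=\{0\}$ and $\delta=0$. Part (1) follows from Corollary \ref{cor:soft} and \cite{Tian}.

Otherwise, let $q$ be the largest power of $p$ not exceeding $d$, and write $d=aq+b$ with $a\geq1$ and $0<b<q$. Consider the linear system spanned by the forms $\phi\psi^q$ with $\deg\phi=b$ and $\deg\psi=a$. It contains every monomial $x_ix_j^{d-1}$, so it is very ample and its general member $X$ is smooth. Any partial derivative of $\phi\psi^q$ is a form of degree $b-1$ times $\psi^q$. For every line in $X$ we therefore have
\[
\dim W(x,y)\leq b(a+1)<aq+b=\dim B_{d-1}.
\]
By \eqref{eq:H1}, the line is not free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polar}]
Here $R(d)=\{0,1\}$. We have $g_1(x,y)=\nabla(\partial_yf)(x)$, and $f(x)$, $f(y)$ and $\partial_yf(x)$ all vanish on $\widehat F$.

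Under the hypothesis of (2), the part of $\Sigma_1$ with $y\neq0$ has dimension at most $n+(n-2d+1)$, and the part with $y=0$ has dimension $n$. So $\delta\leq n-2d+1$, and Corollary \ref{cor:soft} applies.

For (1), suppose that no line is free. Since $n\geq d+1$, there is a line through every point of $X$, so some component of $F_1(X)$ covers $X$. The variety $\widehat G$ of bases of its lines has dimension at least $2n-d+1$. By semicontinuity, $\sigma(y)\leq n-2d+1$ for general $(x,y)\in\widehat G$.

For each line, choose $\mu\neq0$ annihilating $W(x,y)$. By Lemma \ref{lem:borel}, the span of the $\GL_2$-orbit of $\mu$ contains $\mu_0$ or $\mu_1$. A general translate $\sum c_j\mu_j$ of $\mu$ therefore has $(c_0,c_1)\neq(0,0)$. It follows that a dense set of points of $\widehat G$ satisfy an equation of one of the two types
\[
g_0+\sum_{j\geq1}c_jg_j=0,\qquad g_1+\sum_{j\geq2}c_jg_j=0 .
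\]
Fix $y$ and the $c_j$, and consider the solutions $x\in V$ with $(x,y)\in\widehat F$. For the first type, their points at infinity satisfy $f=\nabla f=0$, so there are finitely many solutions. For the second, their points at infinity satisfy $\partial_yf=\nabla(\partial_yf)=0$, so the solutions have dimension at most $\sigma(y)+1$. Letting $y$ and the $c_j$ vary, we obtain
\[
\dim\widehat G\leq n+\max\{d-1,\ (d-2)+(n-2d+2)\}=2n-d,
\]
a contradiction.
\end{proof}

\begin{example}\label{ex:one}
Let $p\geq5$, $d=p+1$ and $n\geq 2d+2$, and take
\[
f=x_0^{p+1}+\dots+x_n^{p+1}+x_0\,h(x_1,\dots,x_n)
\]
with $h$ general of degree $p$. Then $X$ is smooth, since it is smooth for $h=0$. The singular locus of $\partial f/\partial x_0=x_0^p+h$ misses the hyperplane $x_0=0$, so it is finite. Thus $X$ satisfies all the hypotheses in case (2) of \cite[Theorem 1.2]{BMR}. However, $X\cap V(x_0)$ is the Fermat hypersurface in $\PP^{n-1}$. Its scheme of lines is nonempty and locally defined by four equations, so
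\[
\dim F_1(X)\geq 2n-8>2n-d-3 .
\]
\end{example}

\section{Differential forms on hypersurfaces}\label{sec:forms}

In this section $X=V(f)\subset\PP^n$ is smooth and $p\nmid d$. Restricting forms on $X$ to a family of subvarieties is a standard way of bounding the family; see \cite{BS} for the case of arbitrary smooth hypersurfaces. The use of the Cartier operator together with vanishing for twisted forms follows Hara \cite{Hara}. The number $nd-n-d$ also occurs in Bhatt and Singh's bound for the injectivity of Frobenius on the local cohomology of a hypersurface \cite{BhS}.

\subsection{Background}
Let $Y$ be a smooth variety with absolute Frobenius $F$, and let $\mathcal B^j_Y\subset\mathcal Z^j_Y\subset F_*\Omega^j_Y$ be the sheaves of exact and closed forms. The Cartier operator is an $\cO_Y$-linear isomorphism
\[
C:\mathcal Z_Y^j/\mathcal B_Y^j\longrightarrow\Omega_Y^j .
\]
It commutes with wedge products and with pullback by morphisms of smooth varieties, and it satisfies $C(\phi^{p-1}d\phi)=d\phi$ \cite[Theorem 7.2]{Katz}.

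We use the following form of the theorem of Deligne and Illusie \cite[Th\'eor\`eme 2.1]{DI}. If $Y$ lifts to $W_2(K)$ and $r<p$, then there is a morphism
\begin{equation}\label{eq:DI}
\Omega_Y^r\longrightarrow F_*\Omega_Y^\bullet[r]
\end{equation}
in the derived category of $\cO_Y$-modules that induces $C^{-1}$ on $\mathcal H^0$. This applies to $X$, which lifts together with its equation.

Since $p\nmid d$, Euler's identity shows that the partial derivatives of $f$ have no common zero in $\PP^n$. They form a regular sequence in $S=K[x_0,\dots,x_n]$. If $J$ is the ideal they generate, then $S/J$ vanishes in degrees above $(n+1)(d-2)$. For $0\leq c\leq n-1$, define vector bundles on $\PP^n$ by
\[
E=\ker\big(V\otimes\cO\xrightarrow{\ \nabla f\ }\cO(d-1)\big),\qquad
A_c=\textstyle\bigwedge^cE\otimes\cO(c+d-n-1).
\]
On $X$ there is an exact sequence $0\to\cO_X\to E(1)|_X\to T_X\to0$. Taking exterior powers and tensoring with $\omega_X=\cO_X(d-n-1)$ gives
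\begin{equation}\label{eq:Ac}
0\to\Omega_X^{n-c}\to A_c|_X\to\Omega_X^{n-1-c}\to0 .
\end{equation}

\begin{lemma}\label{lem:koszul}
Suppose $q\geq1$ and $w\geq 1-c-d$. If $H^q(\PP^n,A_c(w))\neq0$, then $q=c$ and
\[
w+(c+1)d\leq(n+1)(d-1).
\]
\end{lemma}

\begin{proof}
Put $v=w+c+d-n-1\geq-n$, and twist the exact sequence
\[
0\to\textstyle\bigwedge^cE\to\bigwedge^cV\otimes\cO\to\bigwedge^{c-1}V\otimes\cO(d-1)\to\dots\to\cO(c(d-1))\to0
\]
by $\cO(v)$. This gives a resolution of $A_c(w)$ by bundles without higher cohomology. Its global sections form the last $c+1$ terms of a graded piece of the Koszul complex of the partial derivatives. So in positive degrees the only cohomology is in degree $c$, where it is $(S/J)_{v+c(d-1)}$. Finally, $v+c(d-1)=w+(c+1)d-n-1$.
\end{proof}

\begin{lemma}\label{lem:vanishing}
If $w\geq nd-n-d$, then $H^q(X,\Omega_X^j(w))=0$ for all $q\geq1$ and all $j$.
\end{lemma}

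\begin{proof}
Let $q\geq1$. By Lemma \ref{lem:koszul}, if either $H^q(A_c(w))$ or $H^{q+1}(A_c(w-d))$ is nonzero, then $w+(q+1)d\leq(n+1)(d-1)$. This forces $w\leq nd-n-d-1$, so both groups vanish. Hence $H^q(X,A_c|_X(w))=0$ for all $c$. The lemma follows from \eqref{eq:Ac} by induction on $c$, starting from $\Omega_X^n=0$.
\end{proof}

\subsection{Results}
For the rest of the section, assume also that $p\geq n-1$. Fix $c$ with $1\leq c\leq n-2$, and set
\begin{equation}\label{eq:k}
r=n-1-c,\qquad k=\max\{n+1-d-c,\ c+\kappa\}.
\end{equation}
Let $Q=F_*\Omega_X^r/\mathcal B_X^r$. The inverse Cartier operator gives a map $C^{-1}:\Omega_X^r\to Q$. We write $M|_x$ for the fiber of a coherent sheaf $M$ at a closed point $x$.

\begin{proposition}\label{prop:generation}
For every closed point $x\in X$, the image of $\Omega_X^r(k)|_x\to Q(k)|_x$ is contained in the image of $H^0(X,Q(k))\to Q(k)|_x$.
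\end{proposition}

\begin{proof}
Let $\cG$ be the complex $F_*\cO_X\to\dots\to F_*\Omega_X^r$, placed in degrees $-r,\dots,0$. It is a quotient of $F_*\Omega_X^\bullet[r]$, and it maps to $\mathcal H^0(\cG)=Q$. Since $r<p$, the morphism \eqref{eq:DI} shows that $C^{-1}:\Omega_X^r\to Q$ factors through $\cG$ in the derived category. Pushing forward to $\PP^n$ and using \eqref{eq:Ac}, we get morphisms
\[
A_c\twoheadrightarrow\Omega_X^r\longrightarrow\cG\longrightarrow Q
\]
in the derived category of $\PP^n$.

We need two vanishing statements:
\begin{align}
H^q(A_c(k-q))&=0\qquad(c<q\leq n),\label{eq:v1}\\
\HH^q(\cG(k-q))&=0\qquad(1\leq q\leq c).\label{eq:v2}
\end{align}
The first follows from Lemma \ref{lem:koszul}, because $k-q\geq k-n\geq1-c-d$. For the second, the projection formula shows that the groups contributing to the hypercohomology are
\[
H^{q+i}\big(X,\Omega_X^{r-i}(p(k-q))\big),\qquad 0\leq i\leq r.
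\]
They vanish by Lemma \ref{lem:vanishing}, because $p(k-q)\geq p\kappa\geq nd-n-d$.

Let $L$ be the Koszul resolution of the point $x\in\PP^n$, so that $L^{-q}$ is a sum of copies of $\cO(-q)$ for $0\leq q\leq n$. Let $L'\subset L$ be the subcomplex formed by the terms of degree at least $-c$. It contains $L^0=\cO$ and maps to the structure sheaf of $x$. These maps give a commutative diagram
\[
\begin{CD}
\HH^0(A_c(k)\otimes L') @>>> \HH^0(\cG(k)\otimes L') @<{\beta}<< \HH^0(\cG(k))\\
@V{\alpha}VV @VVV @VVV\\
A_c(k)|_x @>>> Q(k)|_x @<<< H^0(Q(k)).
\end{CD}
\]
Since $A_c$ is locally free, $\HH^0(A_c(k)\otimes L)=A_c(k)|_x$. By \eqref{eq:v1} we have $\HH^0(A_c(k)\otimes(L/L'))=0$, so $\alpha$ is surjective. By \eqref{eq:v2} we have $\HH^0(\cG(k)\otimes(L'/\cO))=0$, so $\beta$ is surjective. Hence the image of $A_c(k)|_x$ in $Q(k)|_x$ consists of values of global sections. This is also the image of $\Omega_X^r(k)|_x$.
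\end{proof}

The next statement requires neither properness nor separability.

\begin{proposition}\label{prop:form}
Let $U$ be a smooth irreducible variety, and let $e:U\to X$ be a morphism whose differential has generic rank $r$. Then $\Omega_U^r\otimes e^*\cO_X(k)$ has a nonzero global section that lies generically in the image of $e^*(\Omega_X^r(k))$.
\end{proposition}

\begin{proof}
Every $(r+1)$-form on $X$ pulls back to zero on $U$. So $e^*\omega$ is closed for every local $r$-form $\omega$ on $X$, and we can define
\[
\theta:Q\to e_*\Omega_U^r,\qquad\theta(\omega)=C(e^*\omega).
\]
This map is well defined and $\cO_X$-linear, and $\theta\circ C^{-1}$ is the usual pullback of forms.

Choose $u\in U$ where $de$ has rank $r$, and put $x=e(u)$. The composite $\Omega_X^r|_x\to Q|_x\to\Omega_U^r|_u$ is nonzero. By Proposition \ref{prop:generation}, some global section of $Q(k)$ has nonzero image under $\theta$.

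Finally, let $\phi$ be a local function and $\omega$ a local $r$-form on $X$. Then
\[
e^*(d\phi)\wedge\theta(\omega)=C\big(e^*(\phi^{p-1}d\phi\wedge\omega)\big)=0 .
\]
At the generic point of $U$, the forms $e^*(d\phi)$ span a space of dimension $r$. An $r$-form whose product with each of them vanishes lies in the top exterior power of this space, which is the image of $e^*\Omega_X^r$.
\end{proof}

\section{Hypersurfaces of small Fano index}\label{sec:index}

We now restrict the form of Proposition \ref{prop:form} to a line. The degree count below is the analogue of \cite[Proposition 2.1]{Yu}, with the rank of the evaluation map in place of the dimension of its image.

\begin{theorem}\label{thm:nonfree}
Let $X\subset\PP^n$ be a smooth hypersurface of degree $d$, and suppose $p\nmid d$ and $p\geq n-1$. Then the space $Z_1$ of non-free lines satisfies
\[
\dim Z_1\leq\max\{2n-d-5,\ n+\kappa-4\}.
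\]
\end{theorem}

\begin{proof}
Let $G$ be the smooth locus of a component of $Z_1$ with its reduced structure, and put $m=\dim G$. Let $U\to G$ be the universal line and $e:U\to X$ the evaluation map. For each fiber $l$ there is an exact sequence
\[
0\to T_l\to T_U|_l\to T_{[l]}G\otimes\cO_l\to0,
\]
so $\deg T_U|_l=2$. The differential $de$ is the identity on $T_l$, and on the quotient it induces the evaluation map of the subspace $T_{[l]}G\subset H^0(N_{l/X})$. As $N_{l/X}$ has a negative summand, $de$ is nowhere surjective. Its generic rank is therefore $r=n-1-c$ with $1\leq c\leq n-2$.

Let $k$ be as in \eqref{eq:k}, and let $\omega$ be the section given by Proposition \ref{prop:form}. Choose $l$ general, so that it meets the dense open set where $de$ has rank $r$ and $\omega$ is a nonzero element of the image of $e^*(\Omega_X^r(k))$. The kernel $M$ of $T_U|_l\to T_X|_l$ is a subbundle of rank $m+1-r$. It is isomorphic to the kernel of $T_{[l]}G\otimes\cO_l\to N_{l/X}$, so it has no global sections. All its summands are thus negative, and the rank $r$ bundle $T=T_U|_l/M$ satisfies
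\[
\deg T\geq2+(m+1-r).
\]
The restriction of $\omega$ is a nonzero section of $\Omega_U^r|_l(k)$. It lies generically, and hence everywhere, in the line subbundle $(\det T)^{-1}(k)$. Therefore $\deg T\leq k$, and
\[
m\leq k+r-3=\max\{2n-d-3-2c,\ n+\kappa-4\}.
\]
Since $c\geq1$, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\kappa\geq1$, we have $n\geq d$ in (1) and $n>d$ in (2) and (3). Since $d\leq p$, Theorem \ref{thm:digits} lets us assume that $n\leq 2d-4$ in (1), and that $n\leq 2d-2$ in (2) and (3).

In (1) we then have $\kappa\leq d-3$, so
\[
p(d-3)\geq nd-n-d\geq n(d-2).
\]
In (2) and (3) we have $\kappa\leq d-2$, so
\[
p(d-2)\geq nd-n-d>n(d-2).
\]
In every case $p>n\geq d$, and Theorem \ref{thm:nonfree} applies. Under the three hypotheses it bounds $\dim Z_1$ by $2n-d-3$, $2n-d-4$ and $2n-d-5$ respectively. As $Z_2\subset Z_1$, the three conclusions follow from Lemma \ref{lem:criteria}.

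For the last assertion, the inequality $\frac1p+\frac1{n-1}\leq\frac1d$ is equivalent to $(n-1)d/p\leq n-1-d$. Since $nd-n-d<(n-1)d$, it gives $\kappa\leq n-1-d$.
\end{proof}

Theorem \ref{thm:nonfree} does not assume $p\geq d$, and in this generality its second term is within one of being sharp. Indeed, for the Fermat hypersurface of degree $p+1$ with $n\leq p+1$ we have $\kappa=n-1$. The bound is then $2n-5$, while the non-free lines form a family of dimension at least $2n-6$. To treat the range \eqref{eq:open}, one would have to use the hypothesis $p\geq d$ in a further way. A positive answer to the following question would suffice.

\begin{question}
Is $\dim Z_1\leq\max\{2n-d-5,\ n-3\}$ for every smooth hypersurface of degree $d\leq p$ in $\PP^n$?
\end{question}

\end{document}
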